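\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[Metastability of random walks in potential fields]{A short
proof of the metastability of reversible random walks in potential
fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $F$ be a $C^2$ potential on a bounded open set $\Xi\subset\bb
  R^d$, and consider a nearest-neighbor walk on $\Xi\cap N^{-1}\bb
  Z^d$ which is reversible for the weights $e^{-NF}$. Landim,
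  Misturini and Tsunoda proved that its motion among the wells of $F$
  converges to a finite Markov chain. We give a short, self-contained
  proof of this theorem. It rests on one estimate for the Dirichlet
  form, obtained by drawing a random straight segment across each
  saddle point. The same estimate yields the capacities between the
  wells and the distribution of the exit point from a well.
\end{abstract}

\maketitle

\section{Introduction}

Landim, Misturini and Tsunoda \cite{lmt} described the metastable
behavior of a reversible random walk in a potential field with an
arbitrary number of wells, of arbitrary depths. Their main result,
\cite[Theorem 2.4]{lmt}, states that, on each of the time scales set
by these depths, the index of the well occupied by the walk converges
to a Markov chain with Eyring--Kramers rates. We present in this
article a simpler proof.

The argument in \cite{lmt} has an analytic and a probabilistic part.
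The first one computes capacities, in the spirit of Bovier, Eckhoff,
Gayrard and Klein \cite{begk1, begk3} and of Bianchi, Bovier and Ioffe
\cite{bbi}. Its hardest step is the lower bound, where an approximate
flow is corrected recursively until it becomes divergence free. The
second part appeals to the martingale approach of Beltr\'an and Landim
\cite{bl} for the trace process, and to large deviations to discard
the excursions away from the wells. Landim and Seo \cite{ls} extended
the theorem to non-reversible walks, again through capacities and
flows.

A second method has been developed since then. Following Evans and
Tabrizian \cite{et}, Rezakhanlou and Seo \cite{rs} treated reversible
diffusions by testing a Poisson equation against the functions of
\cite{begk3}. Landim, Marcondes and Seo \cite{lms} replaced the
Poisson equation by a resolvent equation; see also \cite{lees}. Kim
and Seo \cite{ks} showed that it is enough to approximate equilibrium
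potentials in the energy norm, and Kim and Lee \cite{kl} recently
combined the last two ideas for a zero-range process. In these works
the limit chain is still reached through a trace process and a
martingale problem.

The proof below has two steps. The first one is Proposition
\ref{p-test}, which computes the Dirichlet form between a test
function and an \emph{arbitrary} function. To prove it, we draw across
each saddle point a segment parallel to the unstable direction, at a
Gaussian distance from the saddle point. The lattice cubes met by this
segment form a path, and the increments of any function telescope
along it. There is thus no divergence to correct, no boundary term to
evaluate, and no distinction between upper and lower bounds. All
neighborhoods have a fixed size.

The second step, Proposition \ref{p-jump}, applies this estimate twice
to obtain the joint Laplace transform of the time and of the
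destination of a single transition. The theorem then follows from the
strong Markov property. Capacity estimates, trace processes, tightness
criteria, martingale problems and large deviations are not used, and
the absorbing states require no separate argument.

Several ingredients are borrowed. The test functions are, up to the
cut-offs, those of \cite{begk3} and \cite[Section 5]{lmt}. Testing an
equation against them is the idea of \cite{et, rs, lms}, and the use
of the energy norm is close to \cite{ks, kl}. Lemma \ref{l-flat} is
the usual path estimate, cf.\ \cite[Lemma 6.2]{lmt}. Laplace
transforms of transition times were studied in \cite{begk1}. Random
paths are a classical source of flows \cite{bk}, brought to
metastability in \cite{bbi}, and lattice flows built from straight
lines, or from fluxes through the faces of cubes, are known from
proofs of transience \cite{ly}, \cite[Chapter 2]{lp}. Our contribution
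is to apply this last device at a saddle point, and to show that the
resulting estimate gives the whole theorem directly.

\section{Notation and Results}
\label{s-not}

Let $\Xi\subset \bb R^d$ be a bounded open set with a smooth boundary
and exterior normal $\bs n$. Let $F$ be of class $C^2$ on a
neighborhood of $\overline\Xi$, with finitely many critical points in
$\Xi$. A critical point is called a saddle point if it is not a local
minimum nor, when $d\ge 2$, a local maximum. Fix a height $H$ and a
connected component $\varOmega$ of $\{F\le H\} := \{\bs
x\in\overline\Xi : F(\bs x)\le H\}$ for which the set $\mf S$ of
saddle points of height $H$ in $\varOmega$ is not empty. We assume:

\begin{enumerate}
\item[(A1)] At the local minima in $\Xi$ the Hessian of $F$ is
  positive definite.
\item[(A2)] At each saddle point $\bs z$ the Hessian has one negative
  eigenvalue, $-\mu(\bs z)$, and $d-1$ positive ones.
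\item[(A3)] $\nabla F\cdot \bs n>0$ on $\varOmega\cap\partial\Xi$.
\end{enumerate}

\begin{remark}
\rm These are the hypotheses (H2)--(H4) of \cite{lmt}. Hypothesis
(H1), the Lipschitz continuity of the Hessian, is not needed. In the
arXiv version of \cite{lmt}, to which all our references point, (H4)
is printed with the opposite sign. This is a misprint: its stated
purpose is to exclude minima at the boundary, and \cite{ls} has the
sign used here. If $\varOmega$ does not meet $\partial\Xi$, condition
(A3) is void and both signs are covered.
\end{remark}

Let $X_N(t)$ be the Markov chain on $\Xi_N=\Xi\cap N^{-1}\bb Z^d$ with
generator
\begin{equation*}
(L_N u)(\bs x) \;=\; \sum_{\bs y\in\Xi_N \,:\, |\bs y-\bs x|=1/N}
e^{-(N/2)[F(\bs y)-F(\bs x)]}\, [u(\bs y)-u(\bs x)]\;.
\end{equation*}
It is reversible for the probability measure $\mu_N = Z_N^{-1}
e^{-NF}$. We write $\mb P_{\bs x}$, $\mb E_{\bs x}$ for the law and
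the expectation of the chain started at $\bs x$, and $H_{\ms A}$ for
the hitting time of a set $\ms A$. The capacity between two disjoint
sets is $\Cap_N(\ms A,\ms B) = \langle u, -L_Nu\rangle_{\mu_N}$, where
$u(\bs x) = \mb P_{\bs x}[H_{\ms A}<H_{\ms B}]$.

\smallskip\noindent{\bf A. The wells.} The wells $W_a$, $a\in
S=\{1,\dots,\ell\}$, are the connected components of $\varOmega\cap
\{F<H\}$. The depth of $W_a$ is $\hat\theta_a = H-\min_{W_a}F$. By
(A3), the set $\mf M_a$ of points at which this minimum is attained is
contained in $\Xi$. Let
\begin{equation*}
\bs\mu(a) \;=\; \sum_{\bs m\in \mf M_a}
\frac 1{\sqrt{\det {\rm Hess}\, F(\bs m)}}\;, \qquad
\omega(\bs z) \;=\; \frac{\mu(\bs z)}
{\sqrt{-\det {\rm Hess}\, F(\bs z)}}\;, \quad \bs z\in\mf S\;.
\end{equation*}
Fix $\epsilon>0$, and set
\begin{equation*}
\ms E^a_N \;=\; \{\bs x\in W_a\cap\Xi_N : F(\bs x)<H-\epsilon\}\;,
\qquad \ms E_N(A) \;=\; \bigcup_{a\in A}\ms E^a_N\;, \quad A\subset S\;.
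\end{equation*}
Whenever $\ms E^a_N$ enters the statement of a theorem, it is
understood that $\epsilon<\hat\theta_a$, as the set is empty
otherwise.

\smallskip\noindent{\bf B. The graph and the capacities.} For $a\neq
b$, let $\mf S_{a,b} = \mf S\cap \overline W_a\cap\overline W_b$.
Denote by $\bb G$ the graph on $S$ with conductances $\bs c(a,b) =
\sum_{\bs z\in \mf S_{a,b}}\omega(\bs z)$ and Dirichlet form
\begin{equation*}
D_{\bb G}(f,g) \;=\; \frac 12\sum_{a\neq b} \bs c(a,b)\,
[f(b)-f(a)]\,[g(b)-g(a)]\;.
\end{equation*}
We shall see in Section \ref{s-test} that $\bb G$ is finite and
connected. For disjoint sets $A\neq\varnothing$ and $B$, the
equilibrium potential $V_{A,B}:S\to[0,1]$ is the unique function equal
to $1$ on $A$, to $0$ on $B$, and harmonic elsewhere:
\begin{equation}
\label{harm}
D_{\bb G}(f,V_{A,B}) \;=\; 0 \quad\text{if $f$ vanishes on $A\cup B$}\;.
\end{equation}
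Let $\Cap_{\bb G}(A,B) = D_{\bb G}(V_{A,B},V_{A,B})$. The next result
contains Theorems 2.1 and 2.2 of \cite{lmt}. Here it is only a
by-product.

\begin{theorem}
\label{t-cap}
For all non-empty disjoint subsets $A$, $B$ of $S$,
\begin{equation*}
\lim_{N\to\infty} Z_N\, (2\pi N)^{1-d/2}\, e^{NH}\,
\Cap_N(\ms E_N(A),\ms E_N(B)) \;=\; \Cap_{\bb G}(A,B)\;.
\end{equation*}
\end{theorem}

\smallskip\noindent{\bf C. Metastability.} Let $\theta_1<\dots<
\theta_n$ be the distinct depths of the wells, and let $\theta_0=0$.
For $1\le m\le n$, set
\begin{equation*}
S_m \;=\; \{a\in S: \hat\theta_a\ge\theta_m\}\;, \qquad
\beta_m \;=\; 2\pi N\, e^{N\theta_m}\;.
\end{equation*}
For $a\neq b\in S_m$, let
\begin{equation*}
\begin{split}
\bs c_m(a,b) \;=\; \frac 12\Big\{ & \Cap_{\bb G}(\{a\},S_m\setminus\{a\})
+ \Cap_{\bb G}(\{b\},S_m\setminus\{b\}) \\
& - \Cap_{\bb G}(\{a,b\},S_m\setminus\{a,b\})\Big\}\;,
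\end{split}
\end{equation*}
and let $\bs c_m(a,a)=0$. Denote by $\bb X^m(t)$ the Markov chain on
$S_m$ with jump rates
\begin{equation*}
\bs r_m(a,b) \;=\; \mb 1\{\hat\theta_a=\theta_m\}\,
\frac{\bs c_m(a,b)}{\bs\mu(a)}\;\cdot
\end{equation*}
The wells deeper than $\theta_m$ are absorbing for this chain. Let
$\bb X^m_N(t)=a$ if $X_N(t\beta_m)\in\ms E^a_N$, $a\in S_m$, and let
$\bb X^m_N(t)=N$ if $X_N(t\beta_m)\not\in\ms E_N(S_m)$.

For a right-continuous step function $x:[0,T]\to\bb N$, let $(\mf
R_kx)(t)$ be the last value in $\{1,\dots,k\}$ taken by $x$ up to time
$t$, or $1$ if there is none. Landim \cite{l2} introduced the soft
topology, and proved that a sequence of random trajectories converges
in law in this topology if and only if, for every $k\ge1$, the images
by $\mf R_k$ converge in law, in the Skorohod topology, to the image
of the limit. The reader may take this as the definition. The main
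result is \cite[Theorem 2.4]{lmt}, to which we add the negligibility
of the time spent outside the wells.

\begin{theorem}
\label{t-main}
Fix $1\le m\le n$, $a\in S_m$, $T>0$ and points $\bs x_N\in\ms
E^a_N$. Under $\mb P_{\bs x_N}$, the process $\bb X^m_N$ converges on
$[0,T]$, in the soft topology, to the chain $\bb X^m$ started at $a$.
Moreover,
\begin{equation}
\label{negl}
\lim_{N\to\infty} \mb E_{\bs x_N}\Big[\int_0^T
\mb 1\{X_N(t\beta_m)\not\in\ms E_N(S_m)\}\,dt\Big] \;=\; 0\;.
\end{equation}
\end{theorem}

\smallskip\noindent{\bf D. Exit points.} Fix $a\in S$, and let $\mf
S_a=\cup_{b\neq a}\mf S_{a,b}$. Let $\delta_N\to0$ be such that
$N^{1+d/2}e^{-N\delta_N}\to0$. For $\bs z\in\mf S_a$, take a disc
centered at $\bs z$, orthogonal to the eigenvector of $-\mu(\bs z)$,
and so small that $F(\bs y)-H\ge c\,|\bs y-\bs z|^2$ on it, for some
$c>0$. Let $\ms D_{\bs z}$ be the set of points of $\Xi_N$ within
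distance $1/N$ of the part of the disc where $F\le H+\delta_N$. Set
\begin{equation*}
\ms D_a \;=\; \ms R_N \,\cup\, \bigcup_{\bs z\in\mf S_a}\ms D_{\bs z}\;,
\end{equation*}
where $\ms R_N$ is any set of points of $\Xi_N$ within distance $1/N$
of $\{F\ge H+\delta_N\}$. Theorem 2.7 of \cite{lmt} corresponds to the
case where $\ms R_N$ discretizes a part of the surface
$\{F=H+\delta_N\}$ around $W_a$.

\begin{theorem}
\label{t-exit}
For all $\bs z_0\in\mf S_a$ and all sequences $\bs x_N\in\ms E^a_N$,
\begin{equation*}
\lim_{N\to\infty}\mb P_{\bs x_N}\big[H_{\ms D_a}=H_{\ms D_{\bs z_0}}\big]
\;=\; \frac{\omega(\bs z_0)}{\sum_{\bs z\in\mf S_a}\omega(\bs z)}\;\cdot
\end{equation*}
\end{theorem}

The proof of Theorem \ref{t-main} consists of Sections \ref{s-test}
and \ref{s-main}. Theorems \ref{t-cap} and \ref{t-exit} are derived
from Section \ref{s-test} in Sections \ref{s-cap} and \ref{s-exit}.
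Throughout, $N$ is large, and $C_0$ is a constant independent of $N$
whose value may vary.

\section{The test functions}
\label{s-test}

A bond is a pair of neighbors in $\Xi_N$. Give each bond an arbitrary
orientation $e=(\bs x,\bs y)$, write $\nabla u(e)=u(\bs y)-u(\bs x)$,
and let
\begin{equation*}
\begin{gathered}
c_N(e) \;=\; (2\pi N)^{1-d/2}\, e^{-(N/2)[F(\bs x)+F(\bs y)-2H]}\;, \\
D_N(u,\phi) \;=\; \sum_e c_N(e)\,\nabla u(e)\,\nabla\phi(e)\;, \qquad
D_N(u)\;=\;D_N(u,u)\;.
\end{gathered}
\end{equation*}
A summation by parts gives
\begin{equation}
\label{parts}
D_N(u,\phi) \;=\; Z_N\, (2\pi N)^{1-d/2}\, e^{NH}\,
\langle \phi,-L_Nu\rangle_{\mu_N}\;.
\end{equation}
Fix $\bs m_a\in\mf M_a$ and a lattice point $\bs m^N_a$ nearest to
$\bs m_a$. For $u:\Xi_N\to\bb R$, define $\hat u:S\to\bb R$ by $\hat
u(a)=u(\bs m^N_a)$. Let $K_0=\{F\le H\}\setminus\varOmega$. In this
section, $o_N(1)$ is a vanishing sequence which does not depend on
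$u$.

\begin{proposition}
\label{p-test}
For every $g:S\to[0,1]$ there are functions $G^g_N:\Xi_N\to[0,1]$,
equal to $g(a)$ on $\ms E^a_N$, $a\in S$, and to $0$ on
$K_0\cap\Xi_N$, such that for all $u:\Xi_N\to\bb R$,
\begin{equation*}
\big|\, D_N(u,G^g_N)-D_{\bb G}(\hat u,g)\,\big|
\;\le\; o_N(1)\, D_N(u)^{1/2}\;.
\end{equation*}
\end{proposition}

The proof relies on two lemmas, one for the wells and one for the
saddle points. We first record the shape of $\varOmega$.

\subsection*{The landscape}
Fix $\bs z\in\mf S$ and a unit eigenvector $\bs v$ for the eigenvalue
$-\mu=-\mu(\bs z)$. Let $\bb A$ be the restriction of ${\rm Hess}\,
F(\bs z)$ to $\bs v^\perp$, so that $\omega(\bs z)=\sqrt{\mu/\det\bb
A}$. (If $d=1$, then $\bs v^\perp=\{0\}$ has unit volume and $\det\bb
A=1$.) Write
\begin{equation*}
\bs x \;=\; \bs z+s\,\bs v+\bs w\;, \quad \bs w\in\bs v^\perp\;, \qquad
Q(\bs x) \;=\; \mu s^2+\bs w\cdot\bb A\bs w\;.
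\end{equation*}
Choose $r>0$ so small that the closed balls of radius $2r$ centered at
the points of $\mf S$ are disjoint and contained in
$\Xi\cap\{F>H-\epsilon\}$, and that on each of them $F$ is convex in
$\bs w$ and
\begin{equation}
\label{taylor}
\Big|\,F(\bs x)-H+\frac 12\,\mu s^2-\frac 12\,\bs w\cdot\bb A\bs w\,\Big|
\;\le\; \frac 14\, Q(\bs x)\;.
\end{equation}
By \eqref{taylor}, each half-axis $\{\bs z\pm t\bs v: 0<t\le 2r\}$
lies in a well, denoted by $W_{a_\pm}$, $a_\pm=a_\pm(\bs z)$. These
two wells may coincide. Suppose that $0<|\bs x-\bs z|\le 2r$ and
$F(\bs x)\le H$. Then $s\neq0$ by \eqref{taylor}, and $F<H$ on the
segment $(\bs x,\bs z+s\bs v]$ by convexity. Hence,
\begin{equation}
\label{side}
\bs x\in\overline W_{a_+} \text{ if } s>0\;, \qquad
\bs x\in\overline W_{a_-} \text{ if } s<0\;.
\end{equation}

Every $\bs p\in\varOmega\setminus\mf S$ has a neighborhood in
$\overline\Xi$ in which $\{F<H\}$ is connected and dense in $\{F\le
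H\}$. This is clear if $F(\bs p)<H$. If $F(\bs p)=H$ and $\nabla F(\bs
p)\neq0$, take as vertical direction $\nabla F(\bs p)$, or $\bs n(\bs
p)$ if $\bs p\in\partial\Xi$. By the implicit function theorem and by
(A3), each of the constraints $F\le H$, $\bs x\in\overline\Xi$ which
is active at $\bs p$ describes locally the region below a continuous
graph, and the claim follows. A local minimum of height $H$ is
isolated in $\{F\le H\}$, and so is not in $\varOmega$. There remain
the local maxima in dimension $d\ge2$. They are strict, since critical
points are isolated, and a punctured ball is connected.

By compactness, these local descriptions show that there are finitely
many wells, that $\varOmega=\cup_a\overline W_a$, and that $K_0$ is
compact. They also show that, for $a\neq b$, $\overline
W_a\cap\overline W_b$ consists of the points $\bs z\in\mf S$ such that
$\{a_+,a_-\}=\{a,b\}$. In particular, $\bb G$ is connected, and
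\begin{equation}
\label{graph}
D_{\bb G}(f,g) \;=\; \sum_{\bs z\in\mf S}\omega(\bs z)\,
[f(a_+)-f(a_-)]\,[g(a_+)-g(a_-)]\;.
\end{equation}

Let $B_{\bs z}$ be the open ball of radius $r$ centered at $\bs z$,
and let $K_a=\overline W_a\setminus\cup_{\bs z}B_{\bs z}$, $a\in S$.
The compact sets $K_0,\dots,K_\ell$ are disjoint, and their union is
$\{F\le H\}\setminus\cup_{\bs z}B_{\bs z}$. We may therefore fix
$0<\kappa<r/4$ such that
\begin{enumerate}
\item[(a)] the distances between $K_0,\dots,K_\ell$ exceed $2\kappa$;
\item[(b)] $|s|\ge2\kappa$ if $r\le|\bs x-\bs z|\le2r$ and $F(\bs
  x)\le H$;
\item[(c)] the closed ball of radius $2\kappa$ centered at $\bs
  z\pm(r/2)\bs v$ is contained in $W_{a_\pm}$.
\end{enumerate}

\subsection*{The wells}
A function with bounded Dirichlet form is almost constant in the bulk
of each well.

\begin{lemma}
\label{l-flat}
For every compact set $K\subset W_a$ and every $u:\Xi_N\to\bb R$,
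\begin{equation*}
\max_{\bs x\in K\cap\Xi_N}|u(\bs x)-\hat u(a)| \;\le\; o_N(1)\,
D_N(u)^{1/2}\;.
\end{equation*}
This applies to $K=W_a\cap\{F\le H-\epsilon\}$, which contains $\ms
E^a_N$.
\end{lemma}

\begin{proof}
Call a relatively open subset $O$ of $\overline\Xi$ good if, for some
$\delta>0$ and all large $N$, any two points of $O\cap\Xi_N$ are
joined by a nearest-neighbor path in $\Xi_N\cap\{F\le H-\delta\}$. A
small cube around a point of $W_a\cap\Xi$ is good. If $\bs p\in
W_a\cap\partial\Xi$, one of the $2d$ lattice directions has a negative
scalar product with $\bs n(\bs p)$. Walking a small fixed distance in
this direction, from any point of $\Xi_N$ close enough to $\bs p$, one
remains in $\Xi_N$ and ends in one such cube. Thus every point of
$W_a$ has a good neighborhood. The union of two good sets which
intersect is good. As $W_a$ is connected and $K$ is compact, some good
set contains $K\cup\{\bs m_a\}$.

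Join $\bs x\in K\cap\Xi_N$ to $\bs m^N_a$ by a self-avoiding path in
$\{F\le H-\delta\}$. It has at most $C_0N^d$ bonds, so that the sum of
$1/c_N(e)$ along it is at most $C_0N^{3d/2}e^{-N\delta}$. It remains
to apply the Schwarz inequality.
\end{proof}

\subsection*{The saddle points}
Fix $\bs z\in\mf S$. Let $\eta\in\bb R$ and $\bs Y\in\bs v^\perp$ be
random variables with densities proportional to
\begin{equation*}
e^{-N\mu s^2/2}\,\mb 1\{|s|\le\kappa\} \qquad\text{and}\qquad
e^{-N\bs w\cdot\bb A\bs w/2}\,\mb 1\{|\bs w|\le\kappa\}\;.
\end{equation*}
The first variable defines a function,
\begin{equation*}
U_{\bs z}(\bs x) \;=\; P[\,\eta\le s(\bs x)\,]\;,
\end{equation*}
equal to $0$ for $s\le-\kappa$ and to $1$ for $s\ge\kappa$.

The second one defines a path. Tile $\bb R^d$ with cubes of side $1/N$
centered at the lattice points, and consider the segment $\{\bs z+\bs
Y+t\bs v: |t|<r/2\}$. Almost surely it avoids the faces of dimension
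$d-2$ and the faces parallel to $\bs v$, because they project onto
null sets of $\bs v^\perp$. The centers of the cubes which it
traverses thus form a nearest-neighbor path $\gamma$ in $B_{\bs z}$,
along which $s$ increases. Its first point $\gamma_-$ and its last
point $\gamma_+$ belong to the balls of condition (c). Orient the
bonds $e=(\bs x,\bs y)$ contained in $B_{\bs z}$ so that
$\alpha:=N(\bs y-\bs x)\cdot\bs v\ge0$. This is the direction in which
$\gamma$ crosses them.

\begin{lemma}
\label{l-saddle}
Uniformly over the sets $\ms B$ of bonds contained in $B_{\bs z}$,
\begin{equation*}
\Big|\sum_{e\in \ms B}c_N(e)\,\nabla U_{\bs z}(e)\,\nabla u(e)
\;-\;\omega(\bs z)\,E\Big[\sum_{e\in\gamma\cap \ms B}\nabla u(e)\Big]\,\Big|
\;\le\; o_N(1)\,D_N(u)^{1/2}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Phi(e)=P[e\in\gamma]$. The expectation is equal to $\sum_{e\in
\ms B}\Phi(e)\nabla u(e)$. By the Schwarz inequality, it is enough to
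show that
\begin{equation}
\label{ohm}
\lim_{N\to\infty}\sum_{e\subset B_{\bs z}}\frac 1{c_N(e)}\,
\big[c_N(e)\nabla U_{\bs z}(e)-\omega(\bs z)\,\Phi(e)\big]^2 \;=\; 0\;.
\end{equation}

Fix $e=(\bs x,\bs y)$, with $\bs x=\bs z+s\bs v+\bs w$. By definition,
$\nabla U_{\bs z}(e)=P[s<\eta\le s+\alpha/N]$. The path uses $e$ only
if $\bs Y$ falls in the projection on $\bs v^\perp$ of the face which
separates $\bs x$ from $\bs y$, and the converse holds if $|\bs x-\bs
z|\le r/4$. This projection has volume $\alpha N^{1-d}$ and lies
within distance $\sqrt d/N$ of $\bs w$. Over a distance $O(1/N)$ from
$\bs x$, the functions $Ns^2$, $N\bs w\cdot\bb A\bs w$ and $NF$ vary
by $O(|\bs x-\bs z|+1/N)$. Therefore,
\begin{equation}
\label{three}
\begin{split}
\nabla U_{\bs z}(e) \;&\approx\; \alpha\,\sqrt\mu\;(2\pi N)^{-1/2}\,
e^{-N\mu s^2/2}\;, \\
\Phi(e) \;&\approx\; \alpha\,\sqrt{\det\bb A}\;(2\pi N)^{(1-d)/2}\,
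e^{-N\bs w\cdot\bb A\bs w/2}\;, \\
c_N(e) \;&\approx\; (2\pi N)^{1-d/2}\,e^{-N[F(\bs x)-H]}\;.
\end{split}
\end{equation}
The symbol $\approx$ has two meanings here. For each fixed $R$, the
two sides agree up to a factor $1+o_N(1)$, uniformly on $|\bs x-\bs
z|\le R/\sqrt N$. On the whole ball, the left side is at most $C_0$
times the right side, and in the third line the reverse bound also
holds.

By these bounds and by \eqref{taylor}, on the whole ball,
\begin{equation}
\label{dom}
c_N(e)\,\nabla U_{\bs z}(e)^2 \;+\; \frac{\Phi(e)^2}{c_N(e)}
\;\le\; C_0\,N^{-d/2}\,e^{-NQ(\bs x)/4}\;.
\end{equation}
As $Q$ is positive definite, the sum of the right side over the
lattice is bounded, and the contribution of $|\bs x-\bs z|>R/\sqrt N$
vanishes as $N\to\infty$ and then $R\to\infty$. On $|\bs x-\bs z|\le
R/\sqrt N$, the left side of \eqref{taylor} is $o(1/N)$ because $F$ is
of class $C^2$, and \eqref{three} yields
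\begin{equation*}
c_N(e)\,\nabla U_{\bs z}(e) \;=\; [1+o_N(1)]\,
\sqrt{\mu/\det\bb A}\;\,\Phi(e)\;.
\end{equation*}
The square root is $\omega(\bs z)$. Hence, by \eqref{dom}, this region
contributes $o_N(1)$ to the sum in \eqref{ohm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-test}]
Set $g(0)=0$, and define $G=G^g_N$ on each ball $B_{\bs z}$ by
\begin{equation*}
G \;=\; g(a_-)+[g(a_+)-g(a_-)]\,U_{\bs z}\;.
\end{equation*}
Outside the balls, let $G=g(a)$ within distance $\kappa$ of $K_a$,
$0\le a\le\ell$, and $G=0$ elsewhere. This is consistent by (a). The
function $G$ takes the required values because $\ms E^a_N\subset K_a$.

The identity $G(\bs x)=g(a)$ also holds if $\bs x\in B_{\bs z}$ is
within distance $\kappa$ of a point $\bs x'\in K_a$. Indeed, by (b),
$\pm s(\bs x')\ge2\kappa$ for one of the two signs. For this sign,
$a=a_\pm$ by \eqref{side}, and $\pm s(\bs x)\ge\kappa$.

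By compactness, there is $\delta>0$ such that every point outside the
balls at which $F\le H+\delta$ is within distance $\kappa/2$ of some
$K_a$. At such a point $G$ takes the same value as at its neighbors.
Therefore,
\begin{equation}
\label{high}
\begin{gathered}
\text{if $e$ is contained in no ball and $\nabla G(e)\neq0$,} \\
\text{then $F>H+\delta$ at an endpoint of $e$.}
\end{gathered}
\end{equation}
The sum of $c_N(e)$ over these bonds is at most
$C_0N^{1+d/2}e^{-N\delta}$. By the Schwarz inequality, they contribute
at most $o_N(1)D_N(u)^{1/2}$ to $D_N(u,G)$.

Apply Lemma \ref{l-saddle} to the set of all bonds of $B_{\bs z}$. The
sum along $\gamma$ telescopes. Up to an error $o_N(1)D_N(u)^{1/2}$,
the contribution of the ball to $D_N(u,G)$ is thus
\begin{equation*}
\omega(\bs z)\,[g(a_+)-g(a_-)]\;E\big[u(\gamma_+)-u(\gamma_-)\big]\;.
\end{equation*}
By (c) and Lemma \ref{l-flat}, we may replace $u(\gamma_\pm)$ by $\hat
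u(a_\pm)$, with an error of the same order. Sum over $\bs z$ and
recall \eqref{graph}.
\end{proof}

\section{Proof of Theorem \ref{t-cap}}
\label{s-cap}

Let $u(\bs x)=\mb P_{\bs x}[H_{\ms E_N(A)}<H_{\ms E_N(B)}]$ and
$g=V_{A,B}$. By \eqref{parts}, we have to show that
$D_N(u)\to\Cap_{\bb G}(A,B)$. The function $u-G^g_N$ vanishes on $\ms
E_N(A\cup B)$, and $L_Nu$ vanishes elsewhere, so that
$D_N(u)=D_N(u,G^g_N)$. By \eqref{harm}, $D_{\bb G}(\hat u,g)=D_{\bb
G}(g,g)$. Proposition \ref{p-test} now reads
\begin{equation*}
|\,D_N(u)-\Cap_{\bb G}(A,B)\,| \;\le\; o_N(1)\,D_N(u)^{1/2}\;,
\end{equation*}
which proves the theorem. \qed

\section{Proof of Theorem \ref{t-main}}
\label{s-main}

Fix $m$, and let $\xi_N(t)=X_N(t\beta_m)$ and $\bs r_m(a)=\sum_{b\in
S_m}\bs r_m(a,b)$. The theorem follows from the next result, which
describes one transition. By convention, $e^{-\infty}=0$.

\begin{proposition}
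\label{p-jump}
Fix $a\in S_m$ and $\lambda>0$. Let $\tau$ be the time at which
$\xi_N$ hits $\ms E_N(S_m\setminus\{a\})$, and let $\zeta$ be an
independent exponential time of rate $\lambda$. Uniformly over $\bs
x\in\ms E^a_N$,
\begin{align}
\label{jump}
\lim_{N\to\infty}\mb E_{\bs x}\big[e^{-\lambda\tau}\,
\mb 1\{\xi_N(\tau)\in\ms E^b_N\}\big] \;&=\;
\frac{\bs r_m(a,b)}{\lambda+\bs r_m(a)}\;, \quad b\in S_m\setminus\{a\}\;, \\
\label{stay}
\lim_{N\to\infty}\mb P_{\bs x}\big[\zeta<\tau\,,\,
\xi_N(\zeta)\in\ms E^a_N\big] \;&=\; \frac{\lambda}{\lambda+\bs r_m(a)}\;\cdot
\end{align}
\end{proposition}

\begin{proof}
We start with two computations. The first one concerns the graph. Let
$V_b=V_{\{b\},S_m\setminus\{b\}}$, $b\in S_m$. For $b\neq a$,
$V_a+V_b$ is the equilibrium potential between $\{a,b\}$ and
$S_m\setminus\{a,b\}$, so that $\bs c_m(a,b)=-D_{\bb G}(V_a,V_b)$. For
any $h:S\to\bb R$, the function $h-h(a)-\sum_{b\in
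S_m}[h(b)-h(a)]V_b$ vanishes on $S_m$. Hence, by \eqref{harm},
\begin{equation}
\label{schur}
D_{\bb G}(h,V_a) \;=\; \sum_{b\in S_m}\bs c_m(a,b)\,[h(a)-h(b)]\;.
\end{equation}

The second one concerns the measure $\pi_N(\bs x)=(2\pi
N)^{-d/2}e^{-N[F(\bs x)-H+\theta_m]}$, for which \eqref{parts} becomes
$D_N(u,\phi)=\langle\phi,-\beta_mL_Nu\rangle_{\pi_N}$. Let
$\Delta_N=\Xi_N\setminus[K_0\cup\ms E_N(S_m)]$. Then,
\begin{equation}
\label{mass}
\pi_N(\ms E^a_N) \;=\; [1+o_N(1)]\,\bs\mu(a)\,
e^{N(\hat\theta_a-\theta_m)}\;, \qquad \pi_N(\Delta_N) \;=\; o_N(1)\;.
\end{equation}
The first estimate is Laplace's method: by (A1), in the variable
$\sqrt N(\bs x-\bs m)$ the sum near each $\bs m\in\mf M_a$ is a
dominated Riemann sum for a Gaussian integral, and the rest is
exponentially smaller. The second one holds because $F\ge
H-\max\{\epsilon,\theta_{m-1}\}>H-\theta_m$ on $\Delta_N$.

Fix now $g:S\to[0,1]$, and let
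\begin{equation*}
f \;=\; \sum_{b\in S_m}g(b)\,\mb 1_{\ms E^b_N}\;, \qquad
u(\bs x) \;=\; \mb E_{\bs x}\big[f(\xi_N(\tau\wedge\zeta))\big]\;.
\end{equation*}
Clearly, $0\le u\le1$, and $u=f$ on $\ms E_N(S_m\setminus\{a\})$.
Conditioning on the first jump shows that $\beta_mL_Nu=\lambda(u-f)$
elsewhere. Thus,
\begin{equation}
\label{weak}
D_N(u,\phi)+\lambda\,\langle u-f,\phi\rangle_{\pi_N} \;=\; 0
\quad\text{if $\phi$ vanishes on $\ms E_N(S_m\setminus\{a\})$}\;.
\end{equation}

Take first $\phi=u-G^g_N$. Since $G^g_N=f$ outside $\Delta_N$, we have
$(u-f)\,\phi\ge-\mb 1_{\Delta_N}$. By Proposition \ref{p-test},
\begin{equation*}
D_N(u) \;\le\; D_N(u,G^g_N)+\lambda\,\pi_N(\Delta_N) \;\le\;
C_0+o_N(1)\,D_N(u)^{1/2}\;.
\end{equation*}
Hence $D_N(u)$ is bounded and, by Lemma \ref{l-flat}, $u=\hat
u(a)+o_N(1)$ uniformly on $\ms E^a_N$.

Take next $\phi=G^{V_a}_N$, which coincides with the indicator of $\ms
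E^a_N$ outside $\Delta_N$. By Proposition \ref{p-test}, \eqref{schur}
and \eqref{mass}, equation \eqref{weak} becomes
\begin{equation*}
\sum_{b\in S_m}\bs c_m(a,b)\,[\hat u(a)-g(b)] \;+\;
\lambda\,\pi_N(\ms E^a_N)\,\big[\hat u(a)-g(a)+o_N(1)\big] \;=\; o_N(1)\;.
\end{equation*}
By \eqref{mass}, $\pi_N(\ms E^a_N)$ is bounded away from zero, and
$\bs c_m(a,b)/\pi_N(\ms E^a_N)\to\bs r_m(a,b)$, whether
$\hat\theta_a=\theta_m$ or $\hat\theta_a>\theta_m$. Dividing by
$\pi_N(\ms E^a_N)$, we get
\begin{equation*}
\lim_{N\to\infty}\hat u(a) \;=\;
\frac{\lambda\,g(a)+\sum_{b\in S_m}\bs r_m(a,b)\,g(b)}
{\lambda+\bs r_m(a)}\;\cdot
\end{equation*}
The choices $g=\mb 1_{\{b\}}$ and $g=\mb 1_{\{a\}}$ give \eqref{jump}
and \eqref{stay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\tau_0=0$ and $a_0=a$. Let $\tau_{j}$ be the first time after
$\tau_{j-1}$ at which $\bb X^m_N$ takes a value in
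$S_m\setminus\{a_{j-1}\}$, and let $a_j$ be this value. Fix
$\lambda_1,\dots,\lambda_p>0$ and $b_0=a$, $b_1,\dots,b_p\in S_m$. By
the strong Markov property and by the uniformity in \eqref{jump},
\begin{equation}
\label{prod}
\lim_{N\to\infty}\mb E_{\bs x_N}\Big[\prod_{j=1}^p
e^{-\lambda_j(\tau_j-\tau_{j-1})}\,\mb 1\{a_j=b_j\}\Big] \;=\;
\prod_{j=1}^p\frac{\bs r_m(b_{j-1},b_j)}{\lambda_j+\bs r_m(b_{j-1})}\;,
\end{equation}
where the integrand is zero if $\tau_p=\infty$. The right side is the
same expectation for the chain $\bb X^m$.

View $(\tau_j,a_j)$ as a point of the one-point compactification $\bb
K$ of $[0,\infty)\times S_m$. The functions $e^{-\lambda\tau_j}\mb
1\{a_j=b\}$, $\lambda>0$, are continuous and separate the points of
the compact space $\bb K^{\bb N}$. Along a trajectory, any product of
them is a finite sum of integrands of the type appearing in
\eqref{prod}. By the Stone--Weierstrass theorem,
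$(\tau_j,a_j)_{j\ge1}$ converges in law to the sequence of jump times
and positions of $\bb X^m$.

For $N>k$, the path $\mf R_k\bb X^m_N$ is the image by $\mf R_k$ of
the step function equal to $a_j$ on $[\tau_j,\tau_{j+1})$. By
Skorohod's representation theorem, we may assume that the sequences
$(\tau_j,a_j)_{j\ge 1}$ converge almost surely. With probability one,
$\bb X^m$ has finitely many jumps in $[0,T]$, at distinct times of
$(0,T)$. For large $N$, the step function is then obtained from $\bb
X^m$ by a piecewise linear change of time of $[0,T]$ whose slopes tend
to $1$. As $\mf R_k$ commutes with changes of time, $\mf R_k\bb X^m_N$
converges to $\mf R_k\bb X^m$ in the Skorohod topology, for every
$k$. This is the convergence in the soft topology.

We turn to \eqref{negl}. Take $\lambda=1$. By the strong Markov
property at $\tau_j$, the lack of memory of $\zeta$, \eqref{stay} and
\eqref{prod}, the probability
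\begin{equation*}
\mb P_{\bs x_N}\big[\,\tau_j\le\zeta<\tau_{j+1}\,,\,
\xi_N(\zeta)\in\ms E_N(S_m)\,\big]
\end{equation*}
converges to the probability that $\bb X^m$ jumps exactly $j$ times
before $\zeta$. These limits add up to $1$. Hence, $\int_0^\infty
e^{-t}\,\mb P_{\bs x_N}[\xi_N(t)\not\in\ms E_N(S_m)]\,dt\to0$, which
implies \eqref{negl}.
\end{proof}

\section{Proof of Theorem \ref{t-exit}}
\label{s-exit}

We use one half of the test function and one half of each segment. For
$\bs z\in\mf S_a$, choose the sign of $\bs v$ so that $a_+=a$. Let
$G=G^g_N$, where $g=\mb 1_{\{a\}}$. Then $G=U_{\bs z}$ on $B_{\bs z}$
for $\bs z\in\mf S_a$, $G$ is constant on the other balls, and
$G\in\{0,1\}$ outside the balls.

Call a bond high if it touches $\ms R_N$ or if it is one of the bonds
in \eqref{high}. The sum of $c_N(e)$ over the high bonds is at most
$C_0N^{1+d/2}e^{-N\delta_N}=o_N(1)$. Let $\Sigma_{\bs z}=\{\bs x\in
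B_{\bs z}\cap\Xi_N:|s|\le1/N\}$. The set $\ms D_{\bs z}$ is contained
in $\Sigma_{\bs z}$ and, by \eqref{taylor}, it contains the points of
$\Sigma_{\bs z}$ at which $\bs w\cdot\bb A\bs w\le\delta_N$. Note also
that $U_{\bs z}=1/2+O(N^{-1/2})$ for $|s|\le2/N$.

Let $u(\bs x)=\mb P_{\bs x}[H_{\ms D_a}=H_{\ms D_{\bs z_0}}]$. As
$L_Nu=0$ outside $\ms D_a$,
\begin{equation}
\label{weak2}
D_N(u,\phi) \;=\; 0 \quad\text{if $\phi$ vanishes on $\ms D_a$}\;.
\end{equation}

\smallskip\noindent{\bf Step 1: $D_N(u)$ is bounded.} By
\eqref{weak2}, $u$ minimizes $D_N$ among the functions equal to $\mb
1_{\ms D_{\bs z_0}}$ on $\ms D_a$. Let $\psi=\min\{1,3G,3(1-G)\}$ on
$B_{\bs z_0}$, and $\psi=0$ elsewhere. Then $\psi=1$ on $\ms D_{\bs
z_0}$, and $|\nabla\psi|\le3|\nabla G|$ on every bond. Setting $\psi$
to zero on $\ms R_N\setminus\ms D_{\bs z_0}$ gives it the required
values and affects only high bonds. Hence $D_N(u)\le9D_N(G)+o_N(1)$,
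and $D_N(G)$ is bounded by Proposition \ref{p-test}, applied to $G$
itself.

\smallskip\noindent{\bf Step 2: The test function.} Let
$\phi=(G-1/2)^+$ outside $\ms D_a$, and $\phi=0$ on $\ms D_a$. For
$\bs z\in\mf S_a$, let $\ms B_{\bs z}$ be the set of bonds contained
in $B_{\bs z}\cap\{s\ge0\}$. Set $J=\nabla U_{\bs z}$ on $\ms B_{\bs
z}$, and $J=0$ on the remaining bonds. We claim that
\begin{equation}
\label{half}
\sum_e c_N(e)\,[\nabla\phi(e)-J(e)]^2 \;=\; o_N(1)\;.
\end{equation}
The high bonds contribute $o_N(1)$. On the other ones $\nabla\phi=J$,
unless $e$ is contained in a ball $B_{\bs z}$, $\bs z\in\mf S_a$, and
has an endpoint $\bs x\in\Sigma_{\bs z}$. In this case $\nabla\phi(e)$
and $J(e)$ are $O(N^{-1/2})$, and $c_N(e)\le C_0N^{1-d/2}e^{-NQ(\bs
x)/4}$ by \eqref{taylor}. Fix a lattice direction which is not
orthogonal to $\bs v$. Each line in this direction has at most $C_0$
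points in $\Sigma_{\bs z}$, so that $\sum_{\bs x\in\Sigma_{\bs
z}}e^{-NQ(\bs x)/4}\le C_0N^{(d-1)/2}$. These bonds thus contribute
$O(N^{-1/2})$, which proves \eqref{half}.

\smallskip\noindent{\bf Step 3: Conclusion.} Let $\gamma_0$ be the
first point of $\gamma$ at which $s\ge0$. As $s$ increases along
$\gamma$, the bonds of $\gamma\cap\ms B_{\bs z}$ form a path from
$\gamma_0$ to $\gamma_+$. By \eqref{weak2}, \eqref{half}, Step 1 and
Lemma \ref{l-saddle},
\begin{equation*}
\sum_{\bs z\in\mf S_a}\omega(\bs z)\,E\big[u(\gamma_+)-u(\gamma_0)\big]
\;=\; o_N(1)\;.
\end{equation*}
The point $\gamma_0$ belongs to $\Sigma_{\bs z}$, and its coordinate
$\bs w$ is within distance $\sqrt d/N$ of $\bs Y$. Since $E|\bs
Y|^2\le C_0/N$ and $N\delta_N\to\infty$, it belongs to $\ms D_{\bs z}$
with probability $1-o_N(1)$, and then $u(\gamma_0)=\mb 1\{\bs z=\bs
z_0\}$. By Lemma \ref{l-flat}, $u(\gamma_+)=u(\bs x_N)+o_N(1)$.
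Therefore, $u(\bs x_N)\sum_{\bs z\in\mf S_a}\omega(\bs z)$ converges
to $\omega(\bs z_0)$. \qed

\end{document}
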